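\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Tail expansions for correlated Gaussian volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuschel, Friz, Jacquier and Violante found the right tail of the log-price density in the Stein--Stein model with non-positive correlation. We expand both tails to every order, for all correlations in $(-1,1)$ and general Gaussian Volterra volatility $Z$, and identify the constant prefactor. We also obtain sharp tails when the volatility is $|Z|$, or asymptotic to it, and the kernel is positive. Under negative correlation the right tail of the $|Z|$-model has a different critical moment and a second order term of the opposite sign. For Hurst parameter $H>1/2$ a third term appears in the exponent.
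\end{abstract}

\section{Introduction}

Let $W,B$ be independent Brownian motions, $Z$ a Gaussian process driven by $W$, and $\rho\in(-1,1)$, $\bar\rho=\sqrt{1-\rho^2}$. We study the density $f$ of the log-price at a fixed time $T$,
\begin{equation}\label{model}
Y=-\frac12\int_0^T\sigma(Z_t)^2dt+\int_0^T\sigma(Z_t)\,(\rho\,dW_t+\bar\rho\,dB_t).
\end{equation}
In the Stein--Stein model $dZ=(a+bZ)dt+c\,dW$, $Z_0=\sigma_0$, and $\sigma(z)$ is either $z$ or $|z|$. For $\rho=0$ the two choices give the same law, and Gulisashvili--Stein \cite{GS} proved that
\begin{equation}\label{old}
f(y)=e^{-c_1y+c_2\sqrt y}\,y^{-1/2}\big(c_0+o(1)\big)\quad\text{as }y\to\infty .
\end{equation}
The main result of Deuschel, Friz, Jacquier and Violante \cite{DFJV2} is (\ref{old}), with error $O(y^{-1/2})$, for $\sigma(z)=z$ and $-1<\rho\le0$. They compute $c_1$ and $c_2$ but not $c_0$. Their proof rests on the small noise expansion of \cite{DFJV1}, which they apply to a diffusion with smooth coefficients and an exact scaling property.

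The closest later work is that of Gulisashvili--Viens--Zhang \cite{GVZ}. They obtain sharp tails for $\sigma(z)=|z|$ and a general Gaussian process \textit{independent} of the price noise, and leave the correlated case open. For correlated fractional and Volterra models, tails are known on the logarithmic scale of large deviations; see Horvath--Jacquier--Lacombe \cite{HJL} and Jacquier--Pannier \cite{JP}. For $\sigma(z)=z$, Abi Jaber \cite{AJ} expressed the characteristic function through a Fredholm determinant. Precise Laplace asymptotics for rough volatility, with smooth $\sigma$ and in the small noise regime, are due to Friz--Gassiat--Pigato \cite{FGP}. The distinction between $Z$ and $|Z|$ under correlation is discussed in \cite{Gu3}. We know of no sharp tail for the correlated $|Z|$-model, even when $Z$ is an Ornstein--Uhlenbeck process.

\bigskip

We prove two results. Theorem \ref{thmA} treats $\sigma(z)=z$ and any square-integrable Volterra kernel of infinite rank. It expands both tails to every order, with formulae for $c_0,c_1,c_2$, and contains the tail expansions of \cite{DFJV2} and \cite{GVZ}. In particular (\ref{old}) holds in the rough Stein--Stein model for all $H\le1/2$ and all $\rho\in(-1,1)$.

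Theorem \ref{thmB} treats $\sigma(z)=|z|$ and functions such as $\sqrt{v_0+z^2}$, for which $Y$ is no longer a quadratic Wiener functional. For a kernel of fractional type with $H\in(0,1)$, $\sigma(z)=|z|$ and $\rho<0$, it gives
\begin{equation}\label{new}
f(y)\sim c_0\,y^{-1/2}\exp\Big(-c_1y-c_2\sqrt y+c_3\,y^{\frac{2H-1}{4H+2}}\Big)\quad\text{as }y\to\infty .
\end{equation}
Here $c_0,c_1,c_2>0$ are the constants of the signed model with the \textit{opposite} correlation $|\rho|$, and $c_3>0$ is explicit. The reason is that the cheapest way to reach a high price is for $Z$ to cross zero at once, which reverses the effective correlation. The last term in (\ref{new}) comes from the short time before the crossing. It tends to zero for $H<1/2$, is constant for $H=1/2$, and diverges for $H>1/2$, in which case (\ref{old}) fails.

Several of our tools are borrowed. Conditioning on $W$ is the device of Romano--Touzi \cite{RT}, and the change of measure is standard in the study of moments, cf.\ \cite{LM}. Splitting off the top eigenspace of a Gaussian quadratic form goes back to Zolotarev, Hoeffding and Beran \cite{Zo,Ho,Be}, and is also the method of \cite{GVZ}. The proof of theorem \ref{thmB} follows the outline of Laplace's method on Wiener space \cite{BA}. The new steps are the solution of the non-smooth variational problem, and a weighted $L^2$ estimate that replaces the stochastic Taylor expansion.

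\section{The main results}

Let $W$ be indexed by $(-\infty,T]$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(-\infty,T)$, and $W(h)=\int h\,dW$. Functions on $(0,T)$ are extended by zero. Throughout, $Z$ is a progressively measurable version of
\[
Z_t=g(t)+(K\dot W)_t:=g(t)+\int_{-\infty}^tK(t,s)\,dW_s,\qquad 0<t<T,
\]
where $g\in L^2(0,T)$ and $K$ is a square-integrable kernel vanishing unless $0<t<T$ and $s<t$. We identify kernels with integral operators and assume that $K$ has infinite rank. The part $s<0$ can carry a random initial value or any independent Gaussian factor.

Square-integrable Volterra kernels have spectral radius zero. For every real $u$ we may therefore set
\[
K_u=(1-u\rho K)^{-1}K=\sum_{j\ge0}(u\rho)^jK^{j+1},\qquad m_u=(1-u\rho K)^{-1}g=g+u\rho K_ug .
\]
We shall see in lemma \ref{lemspec} that the equation
\begin{equation}\label{crit}
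u(u-1)\,\|K_u\|_{\mathrm{op}}^2=1
\end{equation}
has exactly two real solutions, $p_-<0$ and $p_+>1$. We take $p=p_+$ when $y\to+\infty$ and $p=p_-$ when $y\to-\infty$, and put
\[
\kappa=p(p-1),\qquad\lambda=p\rho,\qquad m=m_p,\qquad \mathcal E=\ker(1-\kappa K_p^*K_p),\qquad n=\dim\mathcal E .
\]
For $v\in\mathcal E$ let
\[
\gamma(v)=(p-\tfrac12)\|K_pv\|^2+\rho\ip{v}{K_pv},\qquad \mu(v)=\kappa\ip{m}{K_pv}=\ip{g}{\kappa K_pv+\lambda v}.
\]
The form $p\gamma$ is positive definite on $\mathcal E$, again by lemma \ref{lemspec}. Define
\[
c_2=\max\{\mu(v):v\in\mathcal E,\ |\gamma(v)|=1\}\ge0 .
\]
We call a kernel \textit{positive} if it is non-negative, and strictly positive for a.e.\ $0<s<t<T$.

\begin{theorem}\label{thmA}
\textbf{(Signed volatility)} Let $\sigma(z)=z$ and $\rho\in(-1,1)$. The limit
\begin{equation}\label{R}
R=\lim_{u\to p,\ u\in(p_-,p_+)}|p-u|^{n/2}\exp\Big(-\frac{c_2^2}{4|p-u|}\Big)\,\E e^{uY}
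\end{equation}
exists in $(0,\infty)$. If $c_2>0$, there are constants $d_j$ such that, for every $N\ge1$,
\begin{equation}\label{expA}
f(y)=e^{-py+c_2\sqrt{|y|}}\,|y|^{\frac{n-3}4}\Big(c_0+\sum_{j=1}^{N-1}d_j|y|^{-j/2}+O(|y|^{-N/2})\Big),\qquad c_0=\frac{R}{2\sqrt\pi}\Big(\frac2{c_2}\Big)^{\frac{n-1}2}.
\end{equation}
If $c_2=0$, then instead
\[
f(y)=e^{-py}|y|^{\frac n2-1}\Big(\frac R{\Gamma(n/2)}+\sum_{j=1}^{N-1}d_j|y|^{-j}+O(|y|^{-N})\Big).
\]
If $K_p$ is positive, then $n=1$. If in addition $m\ge0$ and $m\ne0$, then $c_2>0$.
\end{theorem}

When $K_p$ is positive, $K_pK_p^*$ has an a.e.\ strictly positive kernel on $(0,T)^2$. By the Perron--Frobenius theorem \cite[Thm XIII.43]{RS}, its top eigenvalue is simple and has a strictly positive eigenfunction. So $\mathcal E$ is spanned by a unit vector $\phi\ge0$, and
\begin{equation}\label{pair}
\psi:=K_p\phi,\qquad \kappa K_p^*\psi=\phi,\qquad\kappa\|\psi\|^2=1,\qquad \phi,\psi>0\text{ a.e.\ on }(0,T).
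\end{equation}
This already proves the last two assertions of the theorem. We then abbreviate $\gamma=\gamma(\phi)$ and $\mu=\mu(\phi)$.

The second result needs two assumptions.
\begin{itemize}
\item[(S)] $\sigma$ is even and Lipschitz, $\sigma(z)\ge|z|$, and $\zeta(z):=\sigma(z)-z$ satisfies $\zeta(z)\to0$ and $z\zeta'(z)\to0$ as $z\to+\infty$.
\item[(K)] $K$ is positive, and $g$ and $\nu(t):=\|K(t,\cdot)\|$ are bounded. There are non-empty open intervals $I,J$ with $\inf_{J\times I}K>0$ and
\[
\int_0^T\frac{\|K(t,\cdot)\|\,\|K(\cdot,t)\|}{\int_IK(t,s)\,ds}\,dt<\infty .
\]
\end{itemize}
Condition (S) holds for $|z|$, $\max(|z|,v_0)$ and $\sqrt{v_0+z^2}$, where $v_0>0$. Condition (K) holds for kernels of fractional type with any $H\in(0,1)$; see section \ref{secabs}.

\begin{theorem}\label{thmB}
\textbf{(Non-negative volatility)} Assume (S), (K) and $0<|\rho|<1$. Consider the tail $\rho y\to+\infty$, so that $\lambda>0$ and $K_p$ is positive. With $x=\sqrt{y/\gamma}$,
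\begin{equation}\label{expB}
f(y)\sim\frac R{2\sqrt\pi}\,|y|^{-1/2}\exp\big(-py+\mu x+D(x)\big),
\end{equation}
where $R$ is the constant (\ref{R}) of the signed model with the same $g,K,\rho$, and
\[
D(x)=x\int_0^T\omega(t)\,\zeta\big(m(t)+x\psi(t)\big)\,dt,\qquad\omega=\kappa\psi+\lambda\phi .
\]
The tail $\rho y\to-\infty$ is given by the same formula, with $(g,\rho)$ replaced by $(-g,-\rho)$ throughout.
\end{theorem}

\begin{remark}[The two tails]
Since $\sigma$ is even, $Y$ is unchanged when $W,g,\rho$ all change sign. This gives the last sentence of the theorem. Note that $\mu x=\pm c_2\sqrt{|y|}$, with the sign of $\ip{\omega}{g}$.
\end{remark}

\begin{remark}[Scope]
No rate of convergence is claimed in (\ref{expB}), and $|\rho|=1$ is not treated. When $K_p$ changes sign, theorem \ref{thmA} applies but does not assert that $n=1$.
\end{remark}

\section{Implied volatility asymptotics}

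The passage from tails to implied volatility is well understood, cf.\ Gao--Lee \cite{GL}. Knowing $c_0$ improves the error $o(1)$ in the implied volatility expansion of \cite{DFJV2} to $o(k^{-1/2})$.

\begin{corollary}
\textbf{(Large strikes)} Let $p=p_+$. In the setting of theorem \ref{thmA} with $n=1$ and $c_2>0$, put $\Psi(k)=c_2\sqrt k$. In the setting of theorem \ref{thmB}, put $\Psi(k)=\mu x+D(x)$ with $x=\sqrt{k/\gamma}$. Then, as the log-strike $k\to\infty$,
\begin{align*}
\sigma_{BS}(k,T)\sqrt T&=\sqrt{2(L+k)}-\sqrt{2L}+o(k^{-1/2}),\\
L&=(p-1)k-\Psi(k)+\log\frac{\sqrt\kappa\,(\sqrt p-\sqrt{p-1})}{R}.
\end{align*}
\end{corollary}

\begin{proof}
Under (K) the function $m$ is bounded, so $D$ is Lipschitz by (S). In both cases $\Psi'(k)=O(k^{-1/2})$. By dominated convergence the call price is asymptotic to
\[
\frac{e^kf(k)}{\kappa}\sim\frac{R}{2\kappa\sqrt{\pi k}}\,e^{-(p-1)k+\Psi(k)} .
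\]
The Black--Scholes price at total volatility $\sqrt{2(l+k)}-\sqrt{2l}$ decreases in $l>0$. For $l\sim(p-1)k$, Mills' ratio shows that it is asymptotic to $e^{-l}\big((p-1)^{-1/2}-p^{-1/2}\big)/(2\sqrt{\pi k})$. The two prices therefore agree at $l=L+o(1)$.
\end{proof}

\section{Computational aspects}

We collect the formulae on which the proofs and the examples rest. Write $V=\int_0^T\sigma(Z)^2dt$ and $M=\int_0^T\sigma(Z)dW$, and let $\gn(s;\cdot)$ be the centred normal density with variance $s$.

\begin{itemize}
\item \textbf{The density.} Since $K$ has infinite rank, $V\ge\|Z\|^2$ dominates the squared norm of a non-degenerate Gaussian vector of any dimension. Hence $V$ has all negative moments. Conditioning on $W$ shows that $Y$ has the continuous density $f=f_\Omega$, where, for an event $A$ depending only on $W$,
\begin{equation}\label{dens}
f_A(y):=\E\big[\one_A\,\gn(\bar\rho^2V;\,y+V/2-\rho M)\big].
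\end{equation}

\item \textbf{Changing the measure.} On sufficiently short time intervals, $\int\sigma(Z)^2dt$ has an exponential moment of any given order. By Novikov's criterion in the form \cite[Cor.\ 3.5.14]{KS}, $\exp(u\rho M-u^2\rho^2V/2)$ is the density of a probability $\tilde\Prob$, for every real $u$. Under $\tilde\Prob$, the process $\tilde W_t=W_t-u\rho\int_0^{t\vee0}\sigma(Z)ds$ is a Brownian motion, and
\begin{equation}\label{Ztilt}
Z=g+K\dot{\tilde W}+u\rho K\sigma(Z).
\end{equation}
With $\tilde M=\int_0^T\sigma(Z)d\tilde W$, completing the square in (\ref{dens}) gives
\begin{equation}\label{tilt}
e^{uy}f_A(y)=\tilde\E\Big[\one_A\,e^{u(u-1)V/2}\,\gn\big(\bar\rho^2V;\,y-(u-\tfrac12)V-\rho\tilde M\big)\Big].
\end{equation}

\item \textbf{Computing $R$.} For $\sigma(z)=z$, equation (\ref{Ztilt}) reads $Z=m_u+K_u\dot{\tilde W}$. Put $\Phi_u=1-u(u-1)K_uK_u^*$. Integrating (\ref{tilt}) in $y$ gives, for $u\in(p_-,p_+)$,
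\begin{equation}\label{mgf}
\E e^{uY}=\E e^{\frac{u(u-1)}2\|m_u+K_u\dot W\|^2}=(\det\Phi_u)^{-1/2}\exp\Big(\frac{u(u-1)}2\ip{m_u}{\Phi_u^{-1}m_u}\Big).
\end{equation}
This is the formula of \cite{AJ}. It expresses $R$ through $g,K,\rho$, and shows that $R$, like $c_2$, is unchanged when $g$ is replaced by $-g$.
\end{itemize}

\section{Derivation of the tail expansions}

\subsection{The case of signed volatility}\label{secA}

For $\mathbf h=(h,h')\in L^2(-\infty,T)\oplus L^2(0,T)$ put $\mathbf W(\mathbf h)=W(h)+B(h')$ and
\[
\mathfrak l(\mathbf h)=\ip g{\rho h+\bar\rho h'-Kh},\qquad
\tfrac12\ip{\mathcal A\mathbf h}{\mathbf h}=\ip{Kh}{\rho h+\bar\rho h'}-\tfrac12\|Kh\|^2 ,
\]
with $\mathcal A$ self-adjoint and Hilbert--Schmidt. By (\ref{model}), $Y-\E Y$ is the sum of a first and a second order Wiener integral, with kernels $\mathfrak l$ and $\mathcal A/2$. In an orthonormal eigenbasis $(\mathbf h_j)$ of $\mathcal A$, with eigenvalues $q_j$, we thus have (cf.\ \cite[Ch.\ 6]{Ja})
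\begin{equation}\label{chaos}
Y=\E Y+\sum_j\Big(\mathfrak l(\mathbf h_j)\xi_j+\frac{q_j}2(\xi_j^2-1)\Big),\qquad\xi_j=\mathbf W(\mathbf h_j).
\end{equation}
The off-diagonal block of $\mathcal A$ is $\bar\rho K$, so infinitely many $q_j$ are non-zero. The form is affine and non-constant in $h'$ when $Kh\neq0$, so both signs occur among them.

\begin{lemma}\label{lemspec}
We have $u(u-1)\|K_u\|^2_{\mathrm{op}}\le1$ exactly for $u\in[p_-,p_+]$, where $p_-=1/\min q_j$ and $p_+=1/\max q_j>1$. Equality holds exactly at the endpoints. The map
\[
v\mapsto\mathbf h(v)=(v+\lambda K_pv,\ p\bar\rho K_pv)
\]
is a bijection from $\mathcal E$ onto $\ker(1-p\mathcal A)$, with $\|\mathbf h(v)\|^2=2p\gamma(v)$ and $p\,\mathfrak l(\mathbf h(v))=\mu(v)$.
\end{lemma}

\begin{proof}
Put $v=(1-u\rho K)h$, so that $Kh=K_uv$. Expanding the squares shows that
\[
\ip{(1-u\mathcal A)\mathbf h}{\mathbf h}=\|h'-u\bar\rho K_uv\|^2+\|v\|^2-u(u-1)\|K_uv\|^2 .
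\]
Hence $1-u\mathcal A\ge0$ if and only if $u(u-1)\|K_u\|_{\mathrm{op}}^2\le1$. In that case, by compactness, $1-u\mathcal A$ has a kernel if and only if equality holds, and the kernel is as stated. Equality forces $u(u-1)>0$, so $p_+>1$. Finally $\|\mathbf h(v)\|^2=p\ip{\mathcal A\mathbf h(v)}{\mathbf h(v)}$, and both identities follow by substitution.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
Collect the $n$ terms of (\ref{chaos}) with $q_j=1/p$. This gives
\begin{equation}\label{split}
pY=\tfrac12|\xi+\beta|^2+X ,
\end{equation}
where $\xi$ is standard normal in $\mathbb R^n$, $\beta_j=p\,\mathfrak l(\mathbf h_j)$, and $X$ is independent of $\xi$. By lemma \ref{lemspec}, $c_2=|\beta|\sqrt{2|p|}$. The remaining eigenvalues satisfy $\sup pq_j<1$, so $\E e^{(1+\epsilon)X}<\infty$ for some $\epsilon\in(0,1)$. For $\theta=u/p<1$,
\[
\E e^{\theta|\xi+\beta|^2/2}=(1-\theta)^{-n/2}\exp\Big(\frac{|\beta|^2}{2(1-\theta)}-\frac{|\beta|^2}2\Big).
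\]
Hence the limit (\ref{R}) exists, and
\begin{equation}\label{RX}
R=|p|^{n/2}e^{-|\beta|^2/2}\,\E e^X .
\end{equation}

Under $\Prob$, and also after tilting by $e^{(1+\epsilon)X}$, the variable $X$ is a sum of independent terms, three of which are polynomials of degree exactly two in a normal variable. Each of these three has a characteristic function decaying with power $-1/2$, so both laws have bounded densities. The density $f_X$ therefore satisfies $e^sf_X(s)\le Ce^{-\epsilon|s|}$.

The non-central chi-square variable $\frac12|\xi+\beta|^2$ has density $e^{-t}\mathcal B(t)$ on $t>0$, where
\[
\mathcal B(t)=e^{-|\beta|^2/2}\big(\sqrt{2t}/|\beta|\big)^{\frac n2-1}I_{\frac n2-1}\big(|\beta|\sqrt{2t}\big)
\]
if $\beta\ne0$, and $\mathcal B(t)=t^{n/2-1}/\Gamma(n/2)$ if $\beta=0$. With $t=py$,
\[
f(y)=|p|\,e^{-t}\int_{-\infty}^t\mathcal B(t-s)\,e^sf_X(s)\,ds .
\]
We have $\mathcal B(t)\le C(t^{-1/2}+t^n)e^{|\beta|\sqrt{2t}}$ and $\sqrt{t-s}\le\sqrt t+\sqrt{|s|}$. So the range $|s|>t^{1/4}$ contributes $e^{|\beta|\sqrt{2t}}O(t^{-N})$ to the integral, for every $N$.

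Let $\beta\ne0$, $|s|\le t^{1/4}$ and $\tau=t^{-1/2}$. The large argument expansion of the Bessel function gives, uniformly in $s$,
\begin{align*}
\mathcal B(t-s)&=e^{|\beta|\sqrt{2t}}\,t^{\frac{n-3}4}\big(\mathcal H(\tau,s)+O(\tau^N)\big),\\
\mathcal H(\tau,s)&=\exp\Big(-\frac{\sqrt2|\beta|s\tau}{1+\sqrt{1-s\tau^2}}\Big)\sum_{j<N}b_j\tau^j(1-s\tau^2)^{\frac{n-3-2j}4},
\end{align*}
with constants $b_j$ and $b_0=(2\pi)^{-1/2}2^{(n-3)/4}|\beta|^{-(n-1)/2}e^{-|\beta|^2/2}$. The function $\mathcal H(\cdot,s)$ is holomorphic on the disc $|\tau|\le1/(2+2|s|)$, and bounded there uniformly in $s$. Its Taylor coefficients are polynomials in $s$, and by Cauchy's estimate the remainder after $N$ terms is $O(\tau^N(1+|s|)^N)$. Integrating against $e^sf_X(s)ds$ proves (\ref{expA}) with $c_0=|p|^{(n+1)/4}b_0\E e^X$. By (\ref{RX}) this is the stated value. If $\beta=0$, expand $(1-s/t)^{n/2-1}$ instead.
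\end{proof}

\subsection{The case of non-negative volatility}

We now prove theorem \ref{thmB}. Recall that $\lambda>0$ and $y=\gamma x^2$ with $x\to\infty$. By (S), $0\le\sigma(z)-|z|\le C$. For small $\delta>0$ let
\[
A=\{\|Z-x\psi\|<\delta x\}.
\]
Constants $C$ do not depend on $x$ or $\delta$.

\subsubsection{Finding the minimizer and localizing}

For $\mathsf v\ge0$ and $\mathsf m\in\mathbb R$ put
\[
F_u(\mathsf v,\mathsf m)=u(\gamma+\mathsf v/2-\rho\mathsf m)-u^2\bar\rho^2\mathsf v/2,\qquad F=\sup_{u\in\mathbb R}F_u .
\]
Then $F$ is non-negative and lower semicontinuous. The normal density in (\ref{dens}) equals $(2\pi\bar\rho^2V)^{-1/2}\exp(-x^2F(V/x^2,M/x^2))$.

\begin{lemma}\label{lemmin}
For $h\in L^2(-\infty,T)$ and $z=Kh$,
\[
\tfrac12\|h\|^2+F\big(\|z\|^2,\ip{|z|}h\big)\ge p\gamma ,
\]
and equality implies $z=\psi$.
\end{lemma}

\begin{proof}
Put $v=h-\lambda|z|$. Then
\[
\tfrac12\|h\|^2+F_p\big(\|z\|^2,\ip{|z|}h\big)=p\gamma+\tfrac12\big(\|v\|^2-\kappa\|z\|^2\big),
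\]
and
\begin{equation}\label{chain}
|z|\le K|h|\le K|v|+\lambda K|z| .
\end{equation}
Since $(1-\lambda K)^{-1}$ preserves order, $|z|\le K_p|v|$. Hence $\kappa\|z\|^2\le\|v\|^2$ by (\ref{crit}), which proves the inequality.

Equality forces $|v|=r\phi$ and $|z|=K_p|v|=r\psi$ for some $r\ge0$. Both inequalities in (\ref{chain}) are then equalities. Suppose $r>0$. As $K$ is positive, the second equality gives $|v+\lambda|z||=|v|+\lambda|z|$ a.e.\ on $(0,T)$. So $v\geq0$ and $h=r(\phi+\lambda\psi)>0$ there. The first equality now gives $z\ge0$.

For every $r\ge0$ we thus have $z=r\psi$ and $\ip{|z|}h=r^2\ip\psi{\phi+\lambda\psi}$. Equality also requires $F=F_p$, that is, $0=\partial_uF_u|_{u=p}=\gamma(1-r^2)$. Hence $r=1$.
\end{proof}

\begin{lemma}\label{lemloc}
For each $\delta>0$ there is $\eta>0$ such that $f_{A^c}(y)\le e^{-py-\eta x^2}$ for large $x$.
\end{lemma}

\begin{proof}
We first show that $(Z/x,\sqrt V/x,M/x^2)$ satisfies a large deviation principle in $L^2\times\mathbb R^2$, with speed $x^2$. Its good rate function $\mathcal I$ is the image of $\frac12\|h\|^2$ under $h\mapsto(Kh,\|Kh\|,\ip{|Kh|}h)$. The argument is an $L^2$ version of the one in \cite{FZ,Gu}.

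The Gaussian pair $(W|_{[0,T]},Z)/x$ satisfies the generalized Schilder theorem in $C[0,T]\times L^2$. Divide $(0,T)$ into $j$ equal intervals. Let $P_jz$ be zero on the first, and on each later interval the mean of $z$ over the preceding one. Then $M_j=\int_0^TP_j|Z|\,dW$ is a continuous function of $(W,Z)$, positively homogeneous of degree two.

The $P_j$ are contractions converging strongly to the identity of $L^2(0,T)$. They therefore converge uniformly on the compact sets $\{|Kh|:\|h\|\le r\}$. It follows that $\ip{P_j|Kh|}h\to\ip{|Kh|}h$ uniformly on balls, and that for each $\theta>0$
\[
\lim_{j\to\infty}\limsup_{x\to\infty}x^{-2}\log\Prob\big(\|(1-P_j)|Z|\|\ge\theta x\big)=-\infty .
\]
For $\epsilon>0$ and large $x$, the exponential martingale inequality gives
\[
\Prob(|M-M_j|>\epsilon x^2)\le\Prob\big(\|(1-P_j)|Z|\|\ge\theta x\big)+2e^{-\epsilon^2x^2/(8\theta^2)} .
\]
Also $|\sqrt V-\|Z\||\le C$. Since $\theta$ is arbitrary, the triples $(Z/x,\|Z\|/x,M_j/x^2)$ are exponentially good approximations. The extended contraction principle \cite[Thm 4.2.23]{DZ} gives the claim.

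On the closed set $\{\|z-\psi\|\ge\delta\}$, the infimum of $\mathcal I+F$ is attained or infinite. By lemma \ref{lemmin} it exceeds $p\gamma$. The upper bound in Varadhan's lemma \cite[Lemma 4.3.6]{DZ} yields
\[
\limsup_{x\to\infty}x^{-2}\log\E[\one_{A^c}e^{-x^2F}]<-p\gamma .
\]
Since $F\ge0$ and $V$ has all negative moments, H\"older's inequality gives $f_{A^c}(y)\le C_q\E[\one_{A^c}e^{-x^2F}]^{1/q}$ for every $q>1$. Take $q$ close to $1$.
\end{proof}

\subsubsection{Shifting to the minimizer}

We use (\ref{tilt}) with $u=p$. Since $\sigma$ is Lipschitz and $K\ge0$ has spectral radius zero, Picard iteration solves (\ref{Ztilt}) uniquely, and $Z$ is an adapted functional of $\tilde W$. Now make the Cameron--Martin substitution $d\tilde W=dW+x\phi\,dt$, whose weight is $\exp(-xW(\phi)-x^2/2)$.

From here on $Z$, $V$ and $A$ denote the shifted objects. They are defined for all $x$ in terms of one Brownian motion $W$. With $G=K_p\dot W$, equation (\ref{Ztilt}) becomes
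\begin{equation}\label{Zshift}
Z=x\psi+m+G+\lambda K_p\zeta(Z),\qquad U:=\sigma(Z)-x\psi=m+G+(1+\lambda K_p)\zeta(Z).
\end{equation}
Using (\ref{pair}), we find
\begin{align*}
\tfrac\kappa2V&=\tfrac12x^2+x\big(\mu+W(\phi)+\ip\omega{\zeta(Z)}\big)+\tfrac\kappa2\|U\|^2,\\
(p-\tfrac12)V+\rho\tilde M&=\gamma x^2+x\Theta_x ,
\end{align*}
where
\[
\Theta_x=\ip{(2p-1)\psi+\rho\phi}U+\rho W(\psi)+(p-\tfrac12)\frac{\|U\|^2}x+\rho J_x,\qquad J_x=\frac1x\int_0^TU\,dW .
\]
Put $\Xi_x=x\ip\omega{\zeta(Z)-\zeta(m+x\psi)}$. We arrive at the exact identity
\begin{equation}\label{exact}
f_A(y)=x^{-1}e^{-py+\mu x+D(x)}\,\E\Pi_x,\qquad
\Pi_x=\one_A\,e^{\Xi_x+\kappa\|U\|^2/2}\,\gn(\bar\rho^2V/x^2;\Theta_x).
\end{equation}

\begin{lemma}\label{lemlim}
As $x\to\infty$, $\Pi_x$ converges in probability to
\[
\Pi=e^{\kappa\|m+G\|^2/2}\,\gn(\bar\rho^2/\kappa;\Theta),\qquad\text{where }\ \Theta=\ip{(2p-1)\psi+\rho\phi}{m+G}+\rho W(\psi).
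\]
\end{lemma}

\begin{proof}
From $K_p=K(1-\lambda K)^{-1}$ we get $|K_ph(t)|\le C\nu(t)\|h\|$. Hence $m$ is bounded and $\E G_t^2\le C\nu(t)^2$.

By (\ref{pair}), $\phi=K^*\omega$. So $\phi(t)\le C\|K(\cdot,t)\|$, and $\phi$ is bounded away from zero on $I$. The latter gives $\psi(t)\ge K\phi(t)\ge C^{-1}\int_IK(t,s)ds$. Define the weight $w=\omega/\psi\ge\kappa$ on $(0,T)$. Condition (K) now shows that
\begin{equation}\label{weight}
\int_0^Tw\nu\,dt<\infty,\qquad\text{and hence}\qquad\E\int_0^Tw\,(|G|+\nu)(1+|G|)\,dt<\infty .
\end{equation}

Since $\zeta\ge0$ and $\lambda K_p\ge0$, we have $Z\ge x\psi+m+G$. Let
\[
S=\{t\in(0,T):\min(Z,\,m+x\psi)<x\psi/2\}.
\]
Then
\begin{equation}\label{onS}
x\psi\le2(|m|+|G|)\ \text{ on }S,\qquad0\le\zeta(Z)\le C(1+|G|\one_S).
\end{equation}
Almost surely, $Z\to\infty$ and $\one_S\to0$ for a.e.\ $t$. Dominated convergence gives $\|\zeta(Z)\|\to0$. Thus $U\to m+G$ in $L^2$, $V/x^2\to1/\kappa$ and $\one_A\to1$. Also $\E J_x^2\le C/x^2$, so $\Theta_x\to\Theta$ in probability.

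It remains to treat $\Xi_x$. The function $\varkappa(r)=\operatorname{ess\,sup}_{z\ge r}|z\zeta'(z)|$ is bounded on $r\geq0$ and tends to zero at infinity. Off $S$, both $Z$ and $m+x\psi$ lie in $[x\psi/2,\infty)$, where $x\psi|\zeta'|\le2\varkappa(x\psi/2)$. On $S$ we use (\ref{onS}) and the Lipschitz property of $\zeta$. Since $|Z-m-x\psi|\le|G|+C\nu\|\zeta(Z)\|$, we obtain
\begin{equation}\label{key}
|\Xi_x|\le C\int_0^Tw\,\big(|G|+\nu\|\zeta(Z)\|\big)\big(\varkappa(x\psi/2)+(1+|G|)\one_S\big)\,dt .
\end{equation}
By (\ref{weight}) and dominated convergence, $\Xi_x\to0$ almost surely.
\end{proof}

\subsubsection{Checking uniform integrability}

\begin{lemma}\label{lemui}
If $\delta$ is small enough, $(\Pi_x)_{x\ge x_0(\delta)}$ is bounded in $L^{q}$ for some $q>1$.
\end{lemma}

\begin{proof}
We have $\Theta-\E\Theta=W(\vartheta)$ with $\vartheta=K_p^*((2p-1)\psi+\rho\phi)+\rho\psi$, and $\ip\vartheta\phi=2\gamma\ne0$. Recall that $\kappa\|K_ph\|^2\le\|h\|^2$, with equality only for multiples of $\phi$. The largest eigenvalue of the trace class operator $\kappa K_p^*K_p-\frac{2\kappa}9\vartheta\otimes\vartheta$ is therefore less than $1$. So we can fix $\epsilon>0$ and $q_1>1$ such that
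\begin{equation}\label{Q}
\E e^{q_1Q}<\infty,\qquad Q=\tfrac{(1+\epsilon)\kappa}2\|G\|^2-\tfrac\kappa9W(\vartheta)^2 .
\end{equation}

Let $4\delta\le\|\psi\|$. On $A$, for $x\ge x_0(\delta)$, we have
\[
\|U\|\le2\delta x,\qquad\frac1{4\kappa}\le\frac V{x^2}\le\frac9{4\kappa},\qquad\|\psi\one_S\|\le\frac2x\big(\|Z-x\psi\|+\|m\|\big)\le3\delta .
\]
Define
\begin{align*}
N_\delta&=\sup\big\{\|w^{1/2}G\one_E\|:E\subset(0,T),\ \|\psi\one_E\|\le3\delta\big\},\\
\Lambda&=1+N_\delta^2+\delta^2\|G\|^2+\int_0^Tw|G|\,dt+J_x^2\one_A .
\end{align*}
On $A$, (\ref{onS}) gives $\|\zeta(Z)\|\le C(1+N_\delta)$, and the Cauchy--Schwarz inequality gives $\int_Sw\nu|G|\le CN_\delta$. By (\ref{Zshift}), (\ref{key}) and $\|U\|^2/x\le2\delta\|U\|$,
\[
|\Xi_x|+\|U-G\|^2+\big(\Theta_x-W(\vartheta)\big)^2\le C\Lambda\quad\text{on }A .
\]
On $A$ the normal density in $\Pi_x$ is at most $C\exp(-\frac{2\kappa}9\Theta_x^2)$. Moreover $2\Theta_x^2\ge W(\vartheta)^2-2(\Theta_x-W(\vartheta))^2$. Altogether,
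\[
\Pi_x\le e^{Q+C\Lambda}.
\]

By (\ref{Q}) and H\"older's inequality it suffices to show the following: each term of $\Lambda$ has an exponential moment of any prescribed order, uniformly in $x\ge x_0(\delta)$, once $\delta$ is small. We use Fernique's theorem \cite[Thm 2.8.5]{Bo}. It says that if a measurable seminorm $N$ of a centred Gaussian vector satisfies $\Prob(N\le r)\ge3/4$, then $\E\exp(N^2/(C_0r^2))<\infty$, with $C_0$ absolute.

By (\ref{weight}), $w^{1/2}G$ is a Gaussian vector in $L^2$, and $N_\delta$ is a continuous seminorm of it. As $\psi>0$ a.e., absolute continuity of the integral gives $N_\delta\downarrow0$ as $\delta\downarrow0$. Fernique's theorem thus handles $N_\delta^2$, and likewise $\delta^2\|G\|^2$. It also shows that the a.s.\ finite seminorm $\int w|G|$ has all exponential moments. Finally, the exponential martingale inequality gives $\Prob(|J_x|>r,\,A)\le2e^{-r^2/(8\delta^2)}$.
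\end{proof}

Lemmas \ref{lemlim} and \ref{lemui} give $\E\Pi_x\to\E\Pi\in(0,\infty)$. Since $D\ge0$, lemma \ref{lemloc} shows that $f_{A^c}$ is negligible compared with (\ref{exact}). As $x^{-1}=|\gamma|^{1/2}|y|^{-1/2}$, we have proved (\ref{expB}) with the constant $|\gamma|^{1/2}\E\Pi$.

\subsubsection{Computing the constant}

We return to the signed model of section \ref{secA}, where now $n=1$. Let $\mathbf h=\mathbf h(\phi)$. With the basis vector $\mathbf h/\|\mathbf h\|$ in (\ref{split}), put
\[
\Theta^*=\frac{\mathbf W(\mathbf h)+\mu}p=\frac{\|\mathbf h\|}p(\xi+\beta).
\]
We compute the density of the measure $\E[e^{pY};\Theta^*\in d\theta]$ in two ways. By (\ref{split}), (\ref{RX}) and $\|\mathbf h\|^2=2p\gamma$, it has a continuous version whose value at $0$ is
\[
\frac{|p|}{\|\mathbf h\|}\,\frac{e^{-\beta^2/2}}{\sqrt{2\pi}}\,\E e^X=\frac R{2\sqrt{\pi|\gamma|}} .
\]

On the other hand, $e^{pY}$ is $e^{\kappa V/2}$ times the Girsanov density under which $d\tilde W=dW-\lambda Z\,dt$ and $d\tilde B=dB-p\bar\rho Z\,dt$ define independent Brownian motions. We have $Z=m+K_p\dot{\tilde W}$ and $\tilde W(\phi)+\mu=\kappa\ip\psi Z$. Substituting,
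\[
\Theta^*=\ip{(2p-1)\psi+\rho\phi}Z+\rho\tilde W(\psi)+\bar\rho\tilde B(\psi).
\]
So the density is also given by $\E[e^{\kappa\|m+G\|^2/2}\gn(\bar\rho^2/\kappa;\theta-\Theta)]$. This is continuous in $\theta$, because for bounded $\theta$ the integrand is at most $Ce^Q$. At $\theta=0$ we get $|\gamma|^{1/2}\E\Pi=R/(2\sqrt\pi)$. This completes the proof of theorem \ref{thmB}.

\section{Application to asset price models}

\subsection{The classical and rough Stein--Stein models}\label{secSS}

Let $H\in(0,1/2]$, $\alpha=H+1/2$, $a\ge0$, $b\in\mathbb R$ and $c,\sigma_0>0$. Consider, as in \cite{AJ},
\begin{equation}\label{rough}
Z_t=\sigma_0+\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\big((a+bZ_s)\,ds+c\,dW_s\big).
\end{equation}
The classical model is the case $H=1/2$.

\begin{corollary}
For (\ref{rough}) with $\sigma(z)=z$ and any $\rho\in(-1,1)$, both tails have the expansion (\ref{expA}) with $n=1$, $c_2>0$ and $c_0=R/(2\sqrt\pi)$.
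\end{corollary}

\begin{proof}
Put $\tilde b=b+\rho cu$. Summing the Neumann series gives, for $0<s<t$ and in terms of Mittag-Leffler functions,
\begin{align*}
K_u(t,s)&=c(t-s)^{\alpha-1}E_{\alpha,\alpha}\big(\tilde b(t-s)^\alpha\big),\\
m_u(t)&=\sigma_0E_{\alpha,1}(\tilde bt^\alpha)+at^\alpha E_{\alpha,\alpha+1}(\tilde bt^\alpha).
\end{align*}
For $0<\alpha\le1$ and $\alpha'\ge\alpha$, the function $r\mapsto E_{\alpha,\alpha'}(-r)$ is completely monotone \cite{Sch}. Hence $E_{\alpha,\alpha'}>0$ on $\mathbb R$, so $K_p$ is positive and $m>0$.
\end{proof}

\paragraph{Computing $c_0$ for $H=1/2$.} Set $\chi^2=c^2u(u-1)-\tilde b^2$ and define the entire functions of $u$
\begin{gather*}
s_0=\frac{\sin\chi T}\chi,\qquad s_1=\frac{1-\cos\chi T}{\chi^2},\qquad\Delta=\cos\chi T-\tilde bs_0,\\
\mathcal N=\frac{u(u-1)}2\Big(\sigma_0^2s_0+2a\sigma_0s_1+a^2\,\frac{s_0-2\tilde bs_1-T\Delta}{\chi^2}\Big).
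\end{gather*}
With $z=K_uv$, the equation $v=u(u-1)K_u^*K_uv$ reads
\[
\dot z=\tilde bz+cv,\qquad\dot v=-\tilde bv-cu(u-1)z,\qquad z(0)=v(T)=0 .
\]
These are the linear Hamiltonian equations of \cite{DFJV2}. They have a non-zero solution exactly when $\Delta(u)=0$, so $p_\pm$ are the zeros of $\Delta$ nearest to $[0,1]$ on either side. Between them, (\ref{mgf}) is the Sch\"obel--Zhu formula \cite{SZ},
\[
\E e^{uY}=\Delta^{-1/2}\exp\big(\mathcal N/\Delta-\tilde bT/2\big).
\]
Applying (\ref{R}) with $g=0$ and $n=1$ shows that $\Delta'(p)\ne0$. The Laurent expansion of $\mathcal N/\Delta$ at $p$ then gives
\begin{equation}\label{c0}
c_2=2\sqrt{\frac{\mathcal N}{|\Delta'|}}\,\bigg|_{u=p},\qquad
c_0=\frac1{2\sqrt{\pi|\Delta'|}}\exp\Big(\frac{\mathcal N'}{\Delta'}-\frac{\mathcal N\Delta''}{2\Delta'^2}-\frac{\tilde bT}2\Big)\bigg|_{u=p}.
\end{equation}

\subsection{Absolute value models}\label{secabs}

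Let $H\in(0,1)$ and $\alpha=H+1/2$. We say that $Z$ is of \textit{fractional type} if
\[
K(t,s)=(t-s)^{\alpha-1}\ell(t-s)\one_{0<s<t},
\]
where $\ell$ and $g$ are strictly positive and $\frac12$-H\"older on $[0,T]$. We write $\sigma_0=g(0)$. Condition (K) holds with $I=(0,T/4)$ and $J=(T/2,T)$, since its integrand is $O(t^{-1/2})$.

For $H\le1/2$ the process (\ref{rough}) is of this type. For $H>1/2$ so is the fractional Ornstein--Uhlenbeck process of Comte--Renault \cite{CR}. It solves $dZ=(a+bZ)dt+c\,dW^H$, with $W^H$ the Riemann--Liouville process, and has
\[
\ell(t)=\frac c{\Gamma(\alpha-1)}\int_0^1e^{bt(1-s)}s^{\alpha-2}ds .
\]

\begin{corollary}
Let $Z$ be of fractional type, $\sigma(z)=|z|$ and $0<|\rho|<1$. As $\rho y\to+\infty$, the density is asymptotic to that of the signed model. As $\rho y\to-\infty$,
\[
f(y)\sim c_0\,|y|^{-1/2}\exp\Big(-py-c_2\sqrt{|y|}+c_3|y|^{\frac{2H-1}{4H+2}}\Big),
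\]
where $p,c_0,c_2,\phi,\gamma$ belong to the signed model with correlation $-\rho$, $c_2>0$, and
\[
c_3=\frac{2\alpha|p\rho|\sigma_0}{\alpha+1}\Big(\frac{\alpha\sigma_0}{\ell(0)}\Big)^{1/\alpha}\Big(\frac{\phi(0)}{\sqrt{|\gamma|}}\Big)^{1-1/\alpha}>0 .
\]
\end{corollary}

\begin{proof}
Here $\zeta(z)=2\max(-z,0)$. The functions $\phi=K^*\omega$ and $\psi=K(\phi+\lambda\psi)$ are convolutions of $L^2$ functions, hence continuous on $[0,T]$. Moreover $\phi(0)>0$, $\psi>0$ on $(0,T]$, and $\psi(t)\sim\ell(0)\phi(0)t^\alpha/\alpha$ as $t\downarrow0$.

In the first tail $m\ge g>0$. So $D=0$ and $\mu>0$, and (\ref{expB}) is the leading term of (\ref{expA}).

In the second tail we replace $(g,\rho)$ by $(-g,-\rho)$. Then $\mu x=-c_2\sqrt{|y|}$ and $m(t)=-\sigma_0+O(t^{1/2})$. The integrand of $D$ vanishes for $t>Cx^{-1/\alpha}$. Hence $D(x)=O(x^{1-1/\alpha})$, which settles the case $H<1/2$.

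For $H\ge1/2$ we have $\|K(\cdot,t)-K(\cdot,0+)\|=O(t^{1/2})$, so $\phi(t)=\phi(0)+O(t^{1/2})$. It follows that
\[
\omega(t)=\lambda\phi(0)+O(t^{1/2}),\qquad\psi(t)=\frac{\ell(0)\phi(0)}\alpha\,t^\alpha\big(1+O(t^{1/2})\big).
\]
Therefore
\[
D(x)=2\lambda\phi(0)\,x\int_0^\infty\Big(\sigma_0-\frac{x\ell(0)\phi(0)}\alpha t^\alpha\Big)^+dt+O\big(x^{1-\frac3{2\alpha}}\big).
\]
The error tends to zero since $\alpha<3/2$, and the main term equals $c_3|y|^{(2H-1)/(4H+2)}$.
\end{proof}

For the Ornstein--Uhlenbeck process and $\rho<0$, the right tail of the $|Z|$-model is thus
\[
f(y)\sim c_0\,e^{p|\rho|\sigma_0^2/c}\,y^{-1/2}\,e^{-py-c_2\sqrt y},
\]
with $p=p_+$ and (\ref{c0}) evaluated at correlation $|\rho|$. The norm of the kernel $ce^{\tilde b(t-s)}$ is strictly increasing in $\tilde b$, so lemma \ref{lemspec} gives $p_+(|\rho|)<p_+(\rho)$. This tail is therefore exponentially heavier than the one found in \cite{DFJV2} for the signed model with the same parameters.

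\subsection{Comments on Heston and the algebraic factor}

In the Heston model the power of $y$ in the tail depends on the parameters \cite{GS,FGGS}. In \cite{DFJV2} this is traced to the irregular square-root coefficient. Theorem \ref{thmB} shows that the same effect occurs in a smooth elliptic model which scales only asymptotically.

\begin{corollary}
Let $Z$ be given by (\ref{rough}) with $H=1/2$, let $\sigma(z)=\sqrt{v_0+z^2}$ with $v_0>0$, and let $0<|\rho|<1$. In either tail, with the constants of theorem \ref{thmB} and some $C>0$,
\[
f(y)\sim C\,|y|^{-\frac12+\frac{|p\rho|v_0}{4c}}\,e^{-py+\mu\sqrt{y/\gamma}} .
\]
\end{corollary}

\begin{proof}
By the differential equations in section \ref{secSS}, $\phi$ and $\psi$ are smooth, $\psi(t)\asymp t$ on $(0,T]$, and $\omega/\psi=\lambda/(ct)+O(1)$. Also $\zeta(z)=v_0/(2z)+O(z^{-3})$ as $z\to\infty$. Substituting $t=s/x$,
\[
D(x)-\frac{v_0}2\int_{1/x}^T\frac\omega\psi\,dt=\int_0^{xT}\Big[\omega\Big(\zeta(m+x\psi)-\frac{v_0\one_{s>1}}{2x\psi}\Big)\Big]\Big(\frac sx\Big)\,ds .
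\]
The integrand on the right converges pointwise and is $O((1+s)^{-2})$, uniformly in $x$. Hence $D(x)-\frac{\lambda v_0}{2c}\log x$ has a finite limit, and the claim follows from (\ref{expB}).
\end{proof}

\end{document}
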